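\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Proof}{\noindent\textbf{Proof}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Extremal $H$-free graphs with excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We look for an analogue of the Erd\H{o}s--Stone Theorem in minor-closed classes, asking how many edges a graph can have if it contains no copy of a fixed graph $H$ and no minor from a given set of at most $2^t$ connected graphs on at most $t$ vertices. For every $H$, we determine the number of edges per vertex up to $o(t\sqrt{\log t})$ in terms of weighted graphs of bounded size. We then show that the chromatic number of $H$ always decides the answer when it is at most $3$, in which case we give an explicit formula, but that this fails for every chromatic number from $4$ onwards.
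\end{abstract}

\section{Introduction}

The Erd\H{o}s--Stone Theorem \cite{es}, which extends Tur\'an's Theorem \cite{tur}, states that if $\chi(H)=r+1$ then the largest $H$-free graphs on $n$ vertices have $(1-\frac1r+o(1))\binom n2$ edges. Thus the leading term depends only on the chromatic number of $H$, and it is attained by $r$-colourable graphs.

Dowden \cite{dow} began the search for a counterpart in topologically restricted classes. He obtained tight bounds for $C_4$-free and $C_5$-free planar graphs, and asked whether the chromatic number ever plays the role that it has in the Erd\H{o}s--Stone Theorem. Much has since been learned about particular forbidden subgraphs (see, for example, \cite{clls}, \cite{ggmpx} and \cite{swy}), but Lan, Shi and Song \cite{lss} showed that the chromatic number does not govern the planar problem.

Planar graphs are defined by two small excluded minors. The aim of this paper is to answer Dowden's question when the excluded minors are large. With no forbidden subgraph, that setting is well understood. Thomason \cite{tho01} proved that the maximum number of edges per vertex in a graph with no $K_t$ minor is $(\alpha+o(1))t\sqrt{\log t}$, where
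\[
\alpha=\max_{0<p<1}\frac{p}{2\sqrt{\log\frac1{1-p}}}=0.319\ldots,
\]
and Myers and Thomason \cite{mt} found the corresponding coefficient for an arbitrary excluded minor on $t$ vertices. Forbidding a bipartite subgraph lowers the order of magnitude, by an amount that has been studied closely \cite{ko,ks,nps,wy}. Forbidding a non-bipartite subgraph costs at most a factor of two, since we can pass to a maximum cut, so there the problem is to find the constant. Exact results for triangle-free graphs with small excluded minors are given in \cite{ty}.

We shall find that the answer to Dowden's question changes between $\chi(H)=3$ and $\chi(H)=4$. If $\chi(H)\le3$, then the analogue of the Erd\H{o}s--Stone Theorem holds. In particular, when $\chi(H)=3$, random bipartite graphs are asymptotically extremal whichever minors are excluded (Theorem~\ref{three}). For larger chromatic numbers, the analogue still holds for almost every single excluded minor (Theorem~\ref{almostall}). However, for each $r\ge3$ there are classes with boundedly many excluded minors in which two graphs of chromatic number $r+1$ have different leading terms, and in which $K_{r+1}$-free graphs can be denser than all $r$-colourable ones by a constant factor (Theorem~\ref{fail}). All of these results are asymptotic in the order of the excluded minors, and they give no new bounds for planar graphs themselves.

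We begin, in Section~\ref{templates}, by stating a general result that covers every $H$, and we complete its proof in Section~\ref{upper}. In Section~\ref{secthree}, we deal with the case $\chi(H)=3$. We then turn to larger chromatic numbers, treating typical excluded minors in Section~\ref{sectypical} and giving the counterexamples in Section~\ref{secfail}. Section~\ref{concluding} contains some open problems.

\section{Templates} \label{templates}

Let us first fix some notation. The \emph{density} of a graph $G$ is $d(G)=e(G)/|G|$, and we write $G\to R$ if there is a homomorphism from $G$ to $R$. Logarithms are natural, and throughout
\[
s=t\sqrt{\log t}.
\]
All asymptotics are as $t\to\infty$, and are uniform in the choice of excluded minors.

\begin{Definition}
A \emph{$t$-family} is a non-empty set $\F$ of at most $2^t$ connected graphs, each with between $2$ and $t$ vertices. Let $\mathrm{ex}(n,\F,H)$ be the maximum number of edges in a graph on $n$ vertices with no minor in $\F$ and no subgraph isomorphic to $H$, and let $\pi(\F,H)=\limsup_{n\to\infty}\mathrm{ex}(n,\F,H)/n$. Let $\pi_r(\F)$ be the supremum of the densities of the $r$-colourable graphs with no minor in $\F$.
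\end{Definition}

By taking disjoint copies, we see that $\pi(\F,H)\ge d(G)$ whenever $G$ has no minor in $\F$ and $H\not\to G$. In particular, $\pi(\F,H)\ge\pi_r(\F)$ if $\chi(H)>r$.

Our extremal graphs will be random, with parts of sizes $\mu_is$ and edge probabilities $p_{ij}$ between the parts. The next definition describes such graphs and their minors. It is a vector-valued form of the weightings used by Myers and Thomason \cite{mt}.

\begin{Definition}
A \emph{template} $T$ with $m$ parts consists of a vector $\mu\in(0,\infty)^m$ and a symmetric $m\times m$ matrix with entries $p_{ij}\in[0,1)$ and $p_{ii}=0$. Its \emph{support} $R(T)$ is the graph with an edge $ij$ whenever $p_{ij}>0$. We put $|\mu|=\sum_i\mu_i$ and $L_{ij}=\log\frac1{1-p_{ij}}$, and define
\[
d(T)=\frac1{2|\mu|}\sum_{i,j}p_{ij}\mu_i\mu_j,\qquad \ip xy=\sum_{i,j}L_{ij}x_iy_j .
\]
We call $T$ \emph{$C$-bounded} if $m\le C$, $d(T)\ge1/C$, $1/C\le\mu_i\le C$ and $p_{ij}\le1-1/C$ for all $i,j$. A graph $F$ on at most $t$ vertices \emph{fits} $T$ if there are vectors $x_v\in[0,\infty)^m$, for $v\in V(F)$, with
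\[
\sum_vx_v\le t\mu\quad\text{(coordinatewise)}\qquad\text{and}\qquad\sum_{uv\in E(F)}t^{-\ip{x_u}{x_v}}\le t .
\]
\end{Definition}

The vector $x_v$ represents a branch set with $x_{v,i}\sqrt{\log t}$ vertices in the $i$th part. Note that $\ip\mu\mu\ge2|\mu|d(T)\ge4d(T)^2$.

We may now state the general result:

\begin{Theorem} \label{general}
Fix $\eps>0$, a positive integer $r$, and a graph $H$ with at least one edge.

(a) For every $C$, the following holds for all large $t$ and all $t$-families $\F$. If no member of $\F$ fits a $C$-bounded template $T$, then there is a graph $G\to R(T)$ with no minor in $\F$ and with $d(G)\ge(d(T)-\eps)s$.

(b) There is a constant $C$ such that the following holds for all large $t$ and all $t$-families $\F$. Suppose that $G$ is $H$-free, has no minor in $\F$, and satisfies $d(G)\ge2\eps s$. Then there is a $C$-bounded template $T$ such that no member of $\F$ fits $T$, $H\not\to R(T)$, and $d(T)\ge d(G)/s-\eps$. If $G$ is instead assumed to be $r$-colourable, then the same holds with the condition $H\not\to R(T)$ replaced by the condition that $T$ has at most $r$ parts.
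\end{Theorem}

Hence, up to an arbitrarily small error, $\pi(\F,H)/s$ is the largest value of $d(T)$ over bounded templates with $H\not\to R(T)$ which no member of $\F$ fits. Part (a) follows from a first moment argument of the kind used in \cite{bce} and \cite{mt}:

\medskip
\noindent\textbf{Proof of Theorem~\ref{general}(a)}
Let $\eta>0$ be small in terms of $\eps$ and $C$. Take disjoint sets $V_i$ of sizes $\lfloor(1-\eta)\mu_is\rfloor$, and join each pair in $V_i\times V_j$ independently with probability $p_{ij}$. By Chebyshev's inequality, the resulting graph has the required density with probability $1-o(1)$.

Fix $F\in\F$ and disjoint sets $B_v$, for $v\in V(F)$, and put $x_{v,i}=|B_v\cap V_i|/\sqrt{\log t}$. The probability that there is no edge between $B_u$ and $B_v$ is $t^{-\ip{x_u}{x_v}}$. We must have
\[
\sum_{uv\in E(F)}t^{-\ip{x_u}{x_v}}>t\log^2t,
\]
since otherwise the vectors $x_v+\eta\mu$, which raise every exponent by at least $\eta^2\ip\mu\mu$, would show that $F$ fits $T$. Thus the probability that $B_u$ and $B_v$ are adjacent for all $uv\in E(F)$ is at most $\exp(-t\log^2t)$. There are at most $2^t(t+1)^{C^2s}=\exp(O(t\log^{3/2}t))$ choices for $F$ and the sets, so with probability $1-o(1)$ there is no minor in $\F$.
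\done

\section{Templates --- the upper bound} \label{upper}

In this section, we shall prove Theorem~\ref{general}(b). As there are several steps, we start with an outline.

\medskip
\noindent\textbf{Sketch of Proof}
Part I: We show that if $F$ fits a template, then any graph that is at least as large and as dense as the template contains disjoint sets with almost all the adjacencies required by $F$.

Part II: We show that, in a highly connected graph, such sets can be completed to the branch sets of an $F$ minor.

Part III: We pass to a highly connected subgraph on $O(s)$ vertices while losing little density. It is important that this is a subgraph, since contracting edges could create a copy of $H$.

Part IV: We read off a template from a regular partition of this subgraph.

\medskip
The use of random sets and reserved vertices in Parts I and II goes back to Thomason \cite{tho01}, and Norin and Rahman \cite{nr} recently gave a version of his argument for complete minors in dense graphs with a prescribed partition. The linking of dense pieces in Part III follows Thomason and Norin, Postle and Song \cite{nps}.

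We shall use the following known results, in which $c_0,c_1,c_2\ge1$ are absolute constants.

\begin{itemize}
\item[(F1)] For $k\ge2$, every graph of density at least $c_0k\sqrt{\log k}$ has a $K_k$ minor (Kostochka \cite{kos}, Thomason \cite{tho84}).
\item[(F2)] For each integer $k\ge1$, every graph $G$ with $d(G)\ge2k$ has a $(k+1)$-connected subgraph of density greater than $d(G)-k$ (Mader, see \cite[Theorem 1.4.3]{die}).
\item[(F3)] In a $10k$-connected graph, any $k$ disjoint pairs of vertices can be joined by $k$ disjoint paths (Thomas and Wollan \cite{tw}).
\item[(F4)] If a graph of density $d\ge c_1$ has no minor of density at least $D$, then it has a subgraph with at most $c_1D^3/d^2$ vertices and density at least $d^2/(c_1D)$ (Norin, Postle and Song \cite{nps}).
\item[(F5)] For $t\ge3$, a bipartite graph with parts $A$ and $B$ and no $K_t$ minor has at most $c_2s\sqrt{|A||B|}+t(|A|+|B|)$ edges (Norin and Postle \cite{np}).
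\item[(F6)] For every $H$ and $\gamma>0$, there is an $m_0$ with the following property. Every $H$-free graph on a sufficiently large number $n$ of vertices has disjoint vertex sets $V_1,\dots,V_m$, with $m\le m_0$ and of equal size at least $n/(2m)$, and a graph $R$ on $\{1,\dots,m\}$ with $H\not\to R$, such that all but $\gamma n^2$ edges run between sets $V_i$ and $V_j$ with $ij\in E(R)$ (the regularity and embedding lemmas, see \cite{kosi}).
\end{itemize}

\noindent\textbf{Part I}

\begin{Lemma} \label{sets}
Fix $C$ and $\eps>0$, and let $t$ be large. Suppose that $F$ fits a $C$-bounded template $T$. Let $V_1,\dots,V_m$ be disjoint vertex sets in a graph, with $|V_i|\ge(1+\eps)\mu_is$ and with at least $p_{ij}|V_i||V_j|$ edges between $V_i$ and $V_j$ for all $i\ne j$. Then there are disjoint sets $B_v\subseteq\bigcup_iV_i$, for $v\in V(F)$, such that $B_u$ and $B_v$ are joined by an edge for all but at most $t$ of the edges $uv$ of $F$.
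\end{Lemma}
\Proof
We first simplify the vectors $x_v$ which show that $F$ fits. Let $\eta=\eps/4$ and $K=\eta+3/(\eta\ip\mu\mu)$. Call $v$ \emph{heavy} if $x_{v,i}>mK\mu_i/\eta$ for some $i$, so that there are at most $\eta t/K$ heavy vertices. Put $y_v=K\mu$ if $v$ is heavy and $y_v=x_v+\eta\mu$ otherwise, and then round each $y_{v,i}$ up to a multiple of $\eta\mu_i$. The vectors $y_v$ take a bounded number of values, which we call \emph{types}. They have bounded entries, and $\sum_vy_v\le(1+3\eta)t\mu$. An edge $uv$ with a heavy end has $\ip{y_u}{y_v}\ge3$, and every other edge has $\ip{y_u}{y_v}\ge\ip{x_u}{x_v}+\eta^2\ip\mu\mu$. Hence, for some constant $c>0$,
\begin{equation} \label{few}
\sum_{uv\in E(F)}t^{-\ip{y_u}{y_v}}\le t^{1-c}.
\end{equation}

Let $\ell=\sqrt{\log t}$. A \emph{set of type $y$} consists of $k_i=\lceil y_i\ell\rceil$ vertices from each $V_i$. If $n_y$ vertices of $F$ have type $y$, then we take $n_y+\lceil\delta t\rceil$ sets of this type, where $\delta>0$ is a constant small enough that there is room for all of the sets to be disjoint. We choose this disjoint system uniformly at random. Each set has $O(\ell)$ vertices, so an event that involves at most two of the sets is at most twice as likely as it would be if their vertices were sampled independently. We shall make our estimates in the independent model.

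For $w\in V_j$, let $z_i(w)$ be the proportion of $V_i$ that is adjacent to $w$, and let
\[
g_i(w)=L_{ij}+\frac{z_i(w)-p_{ij}}{1-p_{ij}} .
\]
The function $g_i$ is bounded, and its average over $V_j$ is at least $L_{ij}$. By the convexity of $\log\frac1{1-z}$, we have $1-z_i(w)\le e^{-g_i(w)}$. For a set $X$ with $k_i$ vertices in each $V_i$, put $f_X(w)=\sum_ik_ig_i(w)$, which depends only on the type of $X$. Then $w$ has no neighbour in $X$ with probability at most $e^{-f_X(w)}$. Let $h_X(w)=e^{f_X(w)}$ if $w$ has no neighbour in $X$, and let $h_X(w)=0$ otherwise. Call $X$ \emph{good} if

(i) $\sum_{w\in X\cap V_j}g_i(w)\ge k_jL_{ij}-\ell^{2/3}$ for all $i$ and $j$, and

(ii) the average of $h_X$ over $V_j$ is at most $\ell$ for all $j$.

\noindent By the inequalities of Chebyshev and Markov, $X$ is good with probability $1-o(1)$.

Now let $X$ and $Y$ have types $y$ and $y'$. If $Y$ satisfies (i), then
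\[
\sum_{w\in Y}f_X(w)\ge\ip y{y'}\log t-O(\ell^{5/3}).
\]
Hence the probability that $X$ and $Y$ are both good and have no edge between them is at most
\[
t^{-\ip y{y'}+o(1)}\,\mathbb E\Big[\mathbf 1_{X\text{ good}}\prod_{w\in Y}h_X(w)\Big]\le t^{-\ip y{y'}+o(1)}\ell^{O(\ell)}=t^{-\ip y{y'}+o(1)},
\]
where we have used (ii).

With probability $1-o(1)$, at most $\delta t/2$ of the sets fail to be good. In that event, we assign distinct good sets of the correct types to the vertices of $F$, uniformly at random. There are $O(t^2)$ pairs of sets, and any given pair is assigned to the ends of a given edge with probability $O(t^{-2})$. By (\ref{few}), the expected number of edges of $F$ that receive non-adjacent sets is at most $t^{1-c+o(1)}$, and the lemma follows.
\done

\noindent\textbf{Part II}

\begin{Lemma} \label{connect}
Fix $C$ and $\eps>0$, and let $t$ be large. Let $G$ be $(s/C)$-connected, and let $J_1,\dots,J_M$, where $1\le M\le C$, be disjoint $(s/C)$-connected subgraphs with at most $Cs$ vertices each. Let $U=\bigcup_iV(J_i)$. Then there is a set $Z\subseteq U$ with $|Z|\le\eps s$ and the following property. If $F$ has at most $t$ vertices, and there are disjoint sets $B_v\subseteq U\setminus Z$ such that $B_u$ and $B_v$ are joined by an edge for all but at most $t$ of the edges $uv$ of $F$, then $F$ is a minor of $G$.
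\end{Lemma}
\Proof
By Menger's Theorem, any two vertices of $J_i$ are joined in $J_i$ by at least $s/(3C)$ internally disjoint paths that have between $1$ and $2C^2$ internal vertices. Choose $Q_i\subseteq V(J_i)$ by keeping each vertex independently with a small constant probability. By Chernoff's inequality, we can arrange that $|Q_i|\le\eps s/(2C)$ and that, for every pair of vertices, at least $cs$ of these paths have their interiors in $Q_i$, where $c>0$ is a constant. We call these paths \emph{short}. Note that every vertex of $J_i$ has at least $cs$ neighbours in $Q_i$.

For $1\le v\le t$, choose vertices $a_{v,i},b_{v,i}\in V(J_i)$, all distinct. By (F3), there are disjoint paths in $G$ from $b_{v,i}$ to $a_{v,i+1}$ for all $v$ and $i$, with $i$ taken modulo $M$. Let $P$ be such a system with as few vertices as possible.

We claim that $P$ has $O(t)$ vertices in each $J_i$. For each path that meets $J_i$ more than once, replace the section between its first and last vertices in $J_i$ by a short path. These replacements can be chosen greedily so as to keep the paths disjoint, since only $O(t)=o(s)$ vertices have to be avoided. The new system has $O(t)$ vertices in $J_i$ and no new vertices elsewhere, so the claim follows from the minimality of $P$. Hence the set $Z=\bigcup_iQ_i\cup(V(P)\cap U)$ has at most $\eps s$ vertices.

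Now suppose that we are given $F$ and the sets $B_v$, with $V(F)\subseteq\{1,\dots,t\}$. Call a vertex of $Q_i$ \emph{free} if it is not on $P$ and has not yet been used. We shall use only $o(s)$ vertices in total. For each $v$ and $i$ in turn, consider
\[
S_{v,i}=(B_v\cap V(J_i))\cup\{a_{v,i},b_{v,i}\}.
\]
Each of its vertices has at least $cs/2$ free neighbours in $Q_i$, so for any subset of $S_{v,i}$ there is a free vertex adjacent to at least a proportion $c/(2C)$ of that subset. We can therefore dominate $S_{v,i}$ greedily with $O(\log|S_{v,i}|)$ free vertices, and then join these up by short paths with free interiors. By the concavity of the logarithm, this uses $O(t\log(s/t))=o(s)$ vertices altogether.

For each $v$, the union of $B_v$, the vertices just chosen for $v$, and the $M$ paths of $P$ that belong to $v$ is connected, and these unions are disjoint. Finally, for each of the at most $t$ edges $uv$ that are still missing, we take a short path from $a_{u,1}$ to $a_{v,1}$ with free interior, and add this interior to the set for $u$.
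\done

\noindent\textbf{Part III}

\begin{Lemma} \label{small}
For every $\eps>0$, there is a constant $C$ such that the following holds for large $t$. Every graph $G$ with no $K_t$ minor and $d(G)\ge2\eps s$ has an $\eps s$-connected subgraph $G'$ with $|G'|\le Cs$ and $d(G')\ge d(G)-\eps s$.
\end{Lemma}
\Proof
Let $G'$ be given by (F2) with $k=\lfloor\eps s\rfloor$. We only need to bound $n=|G'|$.

By (F1), (F4) and (F2), there is a constant $C_1\ge\max\{1,1/\eps\}$ such that every subgraph of $G$ with density at least $\eps s/2$ contains an $(s/C_1)$-connected subgraph on at most $C_1s$ vertices. Let us call such a subgraph a \emph{piece}. Put $y=\lceil16c_0C_1\rceil$ and $M=\binom y2$.

\begin{Claim} \label{pieces}
The graph $G'$ does not contain $M$ disjoint pieces.
\end{Claim}
\Proof
Suppose that it does, and index them as $J_{ab}$ for $1\le a<b\le y$. Let $Z$ be given by Lemma~\ref{connect}, with $|Z|\le s/(2C_1)$. Each $J_{ab}-Z$ has minimum degree at least $s/(2C_1)$, and so by (F1) it has a complete minor of order $2\lceil t/y\rceil$. Divide $V(K_t)$ into $y$ groups of size at most $\lceil t/y\rceil$, and assign distinct branch sets of the minor in $J_{ab}-Z$ to the vertices in groups $a$ and $b$. Let $B_v$ be the union of the sets assigned to $v$. Any two of the sets $B_v$ are joined by an edge, so Lemma~\ref{connect} gives a $K_t$ minor, a contradiction.
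\textbf{End of Proof of Claim~\ref{pieces}}

\medskip
Let $X$ be the vertex set of a maximal collection of disjoint pieces in $G'$. Then $|X|\le MC_1s$, and $G'-X$ has at most $\eps sn/2$ edges. By (F1) and (F5),
\[
\eps sn\le e(G')\le\tfrac12\eps sn+c_0s|X|+c_2s\sqrt{|X|n}+tn .
\]
Since $t=o(s)$, this gives $n=O(|X|)=O(s)$.
\done

\noindent\textbf{Part IV}

\medskip
\noindent\textbf{Proof of Theorem~\ref{general}(b)}
Note that $G$ has no $K_t$ minor. By Lemma~\ref{small}, it has an $(\eps s/2)$-connected subgraph $G'$ on $n\le C_1s$ vertices with $d(G')\ge d(G)-\eps s/2$, where $C_1$ depends only on $\eps$. Let $\gamma=\eps/(8C_1)$.

If $G$ is $H$-free, then we take sets $V_i$ and a graph $R$ from (F6), applied to $G'$. If $G$ is $r$-colourable, then we let the $V_i$ be those colour classes of $G'$ that have at least $\gamma n/r$ vertices, and we let $R$ be complete. In both cases there are boundedly many sets, each has $\Theta(s)$ vertices, and all but $\gamma n^2$ edges of $G'$ correspond to edges of $R$.

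Apply Lemma~\ref{connect} with $M=1$ and $J_1=G'$, to obtain a set $Z$ with $|Z|\le\gamma n$ and $|Z|\le|V_i|/2$ for all $i$. Let $V_i'=V_i\setminus Z$, and define a template $T$ as follows. Put $\mu_i=|V_i'|/((1+\gamma)s)$. For $ij\in E(R)$, let $p_{ij}$ be the smaller of $1-\gamma$ and the proportion of pairs in $V_i'\times V_j'$ that are edges, and let $p_{ij}=0$ otherwise. Then $\sum_{i<j}p_{ij}|V_i'||V_j'|\ge e(G')-3\gamma n^2$, and so
\[
d(T)s\ge d(G')-4\gamma n\ge d(G)-\eps s .
\]
The template is $C$-bounded for a suitable constant $C$, and $R(T)\subseteq R$. If some $F\in\F$ fitted $T$, then Lemmas~\ref{sets} and~\ref{connect} would give an $F$ minor in $G$.
\done

\section{$\chi(H)=3$} \label{secthree}

In this section, we shall solve the optimisation problem of Theorem~\ref{general} when $\chi(H)=3$.

Let $p_0$ be the value of $p$ that attains $\alpha$, and let $L_0=\log\frac1{1-p_0}$. It is unique, since $p^{-2}\log\frac1{1-p}=\frac1p+\frac12+\frac p3+\cdots$ is strictly convex. Thus
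\begin{equation} \label{alpha}
\log\frac1{1-p}\ge\frac{p^2}{4\alpha^2}\qquad\text{for }0\le p<1,
\end{equation}
with equality only at $p=0$ and $p=p_0$.

\begin{Definition}
For a graph $F$ on at most $t$ vertices, let $\beta(F)$ be the infimum of $\frac1t\sqrt{(\sum_va_v)(\sum_vb_v)}$ over all non-negative weights $a_v$ and $b_v$ that satisfy
\[
\sum_{uv\in E(F)}t^{-(a_ub_v+a_vb_u)}\le t .
\]
Let $\beta(\F)=\min_{F\in\F}\beta(F)$.
\end{Definition}

Note that $\beta(F)\le1$. We need one inequality, which is a weighted form of the bound of Erd\H{o}s, Faudree, Pach and Spencer \cite{efps} on cuts in triangle-free graphs. We write $\mu_X$ for the vector that agrees with $\mu$ on $X$ and is zero elsewhere.

\begin{Lemma} \label{cut}
If $R(T)$ is triangle-free, then its vertices can be partitioned into sets $X$ and $Y$ with $\ip{\mu_X}{\mu_Y}\ge d(T)^2/\alpha^2$.
\end{Lemma}
\Proof
Let $X_k$ be the neighbourhood of $k$ in $R(T)$, and let $Y_k$ be its complement. Since $X_k$ is independent, we have $\ip{\mu_{X_k}}{\mu_{Y_k}}=\sum_{i\in X_k}\mu_i\sum_jL_{ij}\mu_j$. Using (\ref{alpha}) and then the Cauchy--Schwarz inequality twice,
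\begin{eqnarray*}
4\alpha^2\sum_k\mu_k\ip{\mu_{X_k}}{\mu_{Y_k}} & \ge & \sum_i\mu_i\Big(\sum_{k\in X_i}\mu_k\Big)\Big(\sum_jp_{ij}^2\mu_j\Big)\\
& \ge & \sum_i\mu_i\Big(\sum_jp_{ij}\mu_j\Big)^2\ \ge\ 4d(T)^2|\mu| .
\end{eqnarray*}
Hence some $k$ gives the required partition.
\done

\begin{Theorem} \label{three}
If $\chi(H)=3$, then for every $t$-family $\F$
\[
\pi(\F,H)=\pi_2(\F)+o(s)=(\alpha\beta(\F)+o(1))\,t\sqrt{\log t}.
\]
If $\chi(H)=2$, then $\pi(\F,H)=o(s)$.
\end{Theorem}
\Proof
If $\chi(H)=2$, then $H\not\to R(T)$ forces $d(T)=0$, and the result follows from Theorem~\ref{general}(b). So let $\chi(H)=3$, and write $\beta=\beta(\F)$.

For the lower bound, fix $\eps>0$ and suppose that $\beta\ge2\eps$. Let $T$ have two parts, with $p_{12}=p_0$ and $\mu_1=\mu_2=(\beta-\eps)/\sqrt{L_0}$, so that $d(T)=\alpha(\beta-\eps)$. If some $F\in\F$ fitted $T$, then the weights $a_v=\sqrt{L_0}\,x_{v,1}$ and $b_v=\sqrt{L_0}\,x_{v,2}$ would give $\beta(F)\le\beta-\eps$. By Theorem~\ref{general}(a), we thus have $\pi_2(\F)\ge(\alpha\beta-o(1))s$.

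For the upper bound, Theorem~\ref{general}(b) shows that it is enough to consider a template $T$ with $H\not\to R(T)$ and $d(T)>\alpha\beta$, and to prove that some member of $\F$ fits it. Choose $F\in\F$ and admissible weights whose sums $A=\sum_va_v$ and $B=\sum_vb_v$ satisfy $AB\le t^2d(T)^2/\alpha^2$. If $AB=0$, then $e(F)\le t$ and $F$ fits trivially. Otherwise, since $H\to K_3$, the support of $T$ is triangle-free, and we may take $X$ and $Y$ from Lemma~\ref{cut}. Put
\[
x_v=\frac{ta_v}A\mu_X+\frac{tb_v}B\mu_Y .
\]
Then $\sum_vx_v=t\mu$ and $\ip{x_u}{x_v}\ge a_ub_v+a_vb_u$, so $F$ fits $T$.
\done

For example, let $F=K_{a,b}$, where $a+b=t$ and both $a$ and $b$ are of order $t$. The indicator functions of the two sides give $\beta(F)\le\sqrt{ab}/t$, and Jensen's inequality shows that this is asymptotically best possible. So $\pi(\{F\},H)=(\alpha+o(1))\sqrt{ab\log t}$ for every $3$-chromatic $H$.

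\section{$\chi(H)\ge4$ --- typical excluded minors} \label{sectypical}

In this section, we shall see that the chromatic number decides the answer for almost every excluded minor. The two lemmas will also be needed for the counterexamples.

\begin{Lemma} \label{ms}
If $R(T)$ is $K_{r+1}$-free, then $d(T)\le\alpha\sqrt{(1-\frac1r)\ip\mu\mu}$.
\end{Lemma}
\Proof
By the theorem of Motzkin and Straus \cite{mos}, the sum of $\mu_i\mu_j$ over the ordered adjacent pairs of $R(T)$ is at most $(1-\frac1r)|\mu|^2$. The Cauchy--Schwarz inequality and (\ref{alpha}) then give
\[
(2|\mu|d(T))^2\le\Big(1-\frac1r\Big)|\mu|^2\sum_{i,j}p_{ij}^2\mu_i\mu_j\le\Big(1-\frac1r\Big)|\mu|^2\,4\alpha^2\ip\mu\mu ,
\]
as required.
\done

For $S,S'\subseteq V(F)$, let $e(S,S')$ be the number of ordered pairs in $S\times S'$ that are adjacent. For $\theta\in[0,1]$, let us say that a pair of vertex sets $(U,U')$ is \emph{$\theta$-uniform} if
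\[
\big|e(S,S')-t^{\theta-1}|S||S'|\big|\le t^{1+\theta}/\log t\qquad\text{for all }S\subseteq U\text{ and }S'\subseteq U'.
\]
We write $x(U)=\sum_{v\in U}x_v$.

\begin{Lemma} \label{uniform}
Fix $C$ and $\eps>0$, and let $t$ be large. Suppose that the vectors $x_v$ show that $F$ fits a $C$-bounded template. If $(U,U')$ is $\theta$-uniform and $|U|,|U'|\ge t/C$, then $\ip{x(U)}{x(U')}\ge(\theta-\eps)|U||U'|$.
\end{Lemma}
\Proof
We may assume that $\eps<1$. Let $S\subseteq U$ and $S'\subseteq U'$ consist of the vertices whose vectors have all entries at most $K$. For a large enough constant $K$, they omit at most a proportion $\eps/4$ of $U$ and $U'$. By writing $x_{v,i}=\int_0^K\mathbf 1[x_{v,i}>a]\,da$ and using uniformity, we find that the mean of $\ip{x_u}{x_v}$ over the adjacent pairs in $S\times S'$ is
\[
\frac{\ip{x(S)}{x(S')}}{|S||S'|}+o(1).
\]
There are $t^{1+\theta+o(1)}$ such pairs, and the sum of $t^{-\ip{x_u}{x_v}}$ over them is at most $2t$. By Jensen's inequality, the mean is at least $\theta-o(1)$. Since $\ip{x(U)}{x(U')}\ge\ip{x(S)}{x(S')}$, the result follows.
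\done

\begin{Theorem} \label{almostall}
If $\chi(H)=r+1\ge3$, then almost all graphs $F$ on $t$ vertices satisfy $\pi(\{F\},H)=\big(\alpha\sqrt{1-\frac1r}+o(1)\big)t\sqrt{\log t}$.
\end{Theorem}
\Proof
If $\ip\mu\mu\ge1$, then every $F$ fits, by taking $x_v=\mu$. The upper bound thus follows from Theorem~\ref{general}(b) and Lemma~\ref{ms}.

Almost all $F$ are connected and are such that $(V(F),V(F))$ is $\theta$-uniform with $t^{\theta-1}=\frac12$. Let $T$ have $r$ equal parts, with $p_{ij}=p_0$ for $i\ne j$ and $\ip\mu\mu=1-\eps$. Then $d(T)=\alpha\sqrt{(1-\frac1r)(1-\eps)}$, and $F$ does not fit $T$ by Lemma~\ref{uniform}. The lower bound now follows from Theorem~\ref{general}(a).
\done

\section{$\chi(H)\ge4$ --- the counterexamples} \label{secfail}

In this section, we shall show that Theorem~\ref{three} has no analogue for larger chromatic numbers.

\begin{Theorem} \label{fail}
For every $r\ge3$, there are a graph $H$ with $\chi(H)=r+1$ and a constant $c>0$ with the following property. For all large $t$, there is a $t$-family $\F$, of size bounded in terms of $r$, such that
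\[
\pi(\F,K_{r+1})\ge\pi(\F,H)+cs\ge\pi_r(\F)+cs .
\]
\end{Theorem}

Our construction uses the weighted graph that is extremal in the theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}. Let $W$ consist of a $5$-cycle, whose vertices have weight $1$, together with vertices $w_1,\dots,w_{r-2}$ of weight $3$, each joined to all the other vertices. Then $W$ is $K_{r+1}$-free. Its total weight is $N=3r-1$, and every neighbourhood has weight $D=3r-4$.

We shall exclude minors that do not fit a template based on $W$. This will force every $r$-part template in the class to be no richer than some division of $W$ into $r$ classes, and we shall see that such a template must be less dense.

A \emph{division} of $W$ is a list $\xi_1,\dots,\xi_r$ of non-negative functions on $V(W)$ whose sum is the weight function. Given a division, let $E_{ab}=\sum\xi_a(u)\xi_b(v)$, where the sum is over ordered adjacent pairs $(u,v)$. Note that $\sum_{a,b}E_{ab}=ND$.

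\begin{Lemma} \label{division}
Every division satisfies either (i) $\sum_{a\ne b}E_{ab}\le ND-3$, or (ii) $\sum_{a\ne b}E_{ab}+\frac12E_{12}\le ND$ after the classes are suitably relabelled.
\end{Lemma}
\Proof
Let $I=\frac12\sum_aE_{aa}$. If $I\ge\frac32$, then (i) holds. So we suppose that $I<\frac32$, and we shall relabel the classes so that $E_{12}\le4I$.

Colour the vertices independently, giving $u$ the colour $a$ with probability proportional to $\xi_a(u)$. Let each monochromatic edge cost the product of the weights of its ends, so that the expected total cost is $I$. If some $w_j$ shares its colour with another vertex, then the cost is at least $3$. Otherwise the cycle has at most two colours, and the cost is $1$, $3$ or $5$. Hence the cost is $1$ with probability greater than $\frac34$.

Given the colours of all the other vertices, at most one colour for $w_j$ makes the cost equal to $1$. So there is a class $a$ with $\xi_a(w_j)>\frac94$. These classes are distinct for distinct $j$, since $(\frac94)^2>I$, and we label them $3,\dots,r$.

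Let $\sigma_1$ and $\sigma_2$ be the weights that classes $1$ and $2$ take from the cycle, let $\sigma_0=5-\sigma_1-\sigma_2$, and let $\omega$ be the total weight that these two classes take from $w_1,\dots,w_{r-2}$. Let $I_0$ be the expected number of monochromatic edges of the cycle. The cycle uses only colours $1$ and $2$ with probability at least $1-\sigma_0$, so $I_0\ge1-\sigma_0$. Therefore
\[
I\ge I_0+\tfrac94\sigma_0+\omega\min\{\sigma_1,\sigma_2\}\ge1+\tfrac54\sigma_0+\omega\min\{\sigma_1,\sigma_2\},
\]
which gives $\sigma_0<\frac25$. Any $k$ vertices of the cycle span at least $2k-5$ edges, so $I_0\ge2\sigma_a-5$ and hence $\sigma_a<\frac{13}4$ for $a=1,2$. It follows that $\min\{\sigma_1,\sigma_2\}>1$, and so $I\ge1+\omega$ and $\omega<\frac12$. A cut of the cycle has at most four edges, and thus
\[
E_{12}\le4+\tfrac{13}4\omega+\tfrac14\omega^2\le4+4\omega\le4I,
\]
as required.
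\done

For $0\le z<1/p_0$, let $\phi(z)=\frac1{L_0}\log\frac1{1-p_0z}$. By (\ref{alpha}), we have $\phi(z)\ge z^2$, with equality only at $z=0$ and $z=1$.

\begin{Lemma} \label{gap}
There is a constant $c_3=c_3(r)>0$ with the following property. Let $\nu_1,\dots,\nu_r\ge0$ have sum $\nu>0$, and let $z_{ab}=z_{ba}\in[0,1/p_0)$. If some division satisfies $\nu_a\nu_b\phi(z_{ab})\le E_{ab}+c_3$ for all $a\ne b$, then
\[
D':=\frac1\nu\sum_{a\ne b}z_{ab}\nu_a\nu_b\le D-c_3 .
\]
\end{Lemma}
\Proof
In case (i) of Lemma~\ref{division}, the Cauchy--Schwarz inequality gives
\[
D'^2\le\Big(1-\frac1r\Big)\sum_{a\ne b}\nu_a\nu_bz_{ab}^2\le\Big(1-\frac1r\Big)(ND-3)+r^2c_3=D^2-\frac1r+r^2c_3 ,
\]
which suffices if $c_3$ is small.

In case (ii), put $k_{12}=k_{21}=\frac54$, and $k_{ab}=1$ for the other pairs. Then
\begin{equation} \label{budget}
\sum_{a\ne b}k_{ab}\nu_a\nu_b\phi(z_{ab})\le ND+2r^2c_3 .
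\end{equation}
For non-negative $y_1,\dots,y_r$ with sum $1$, consider
\begin{equation} \label{form}
\sum_{a\ne b}\frac{y_ay_b}{k_{ab}}=1-\sum_ay_a^2-\frac25y_1y_2 .
\end{equation}
This function is strictly concave, and it is stationary at $y=\frac1N(\frac52,\frac52,3,\dots,3)$. Hence its maximum is $D/N$, attained only at that point, where every coordinate is positive.

For $\lambda>0$, let $g(\lambda)=\lambda^{-2}\max_z(2\lambda z-\phi(z))$. Then $g$ is continuous and $g(\lambda)\le1$, with equality only for $\lambda=1$. Also, $g(\lambda)$ tends to $0$ as $\lambda\to0$ and as $\lambda\to\infty$. It follows that $\min\{g(\lambda),g(4\lambda/5)\}$ is bounded away from $1$. So if we multiply each term on the left of (\ref{form}) by $g(\lambda/k_{ab})$, then no coefficient increases, and either the coefficient of $y_1y_2$ or that of $y_1y_3$ falls by a fixed factor. Consequently, there is a positive constant $q<D/N$, depending only on $r$, such that
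\[
\sum_{a\ne b}\frac{g(\lambda/k_{ab})}{k_{ab}}\,y_ay_b\le q\qquad\text{for all }y\text{ and }\lambda .
\]

By the definition of $g$, we have $2\lambda z_{ab}-k_{ab}\phi(z_{ab})\le\lambda^2g(\lambda/k_{ab})/k_{ab}$. Multiplying by $\nu_a\nu_b$, summing, and using (\ref{budget}), we obtain
\[
2\lambda\nu D'-ND-2r^2c_3\le\lambda^2\nu^2q .
\]
We may assume that $D'>0$, and taking $\lambda=D'/(\nu q)$ then gives $D'^2\le q(ND+2r^2c_3)$. Since $qND<D^2$, this suffices if $c_3$ is small.
\done

Our last lemma supplies the graph $H$.

\begin{Lemma} \label{product}
For every $r\ge3$ and $\eps>0$, there is a graph $H$ with $\chi(H)=r+1$ such that $\pi(\F,H)\le\max\{\pi_r(\F),\pi(\F,K_r)\}+\eps s$ for all large $t$ and all $t$-families $\F$.
\end{Lemma}
\Proof
Let $C$ be given by Lemma~\ref{small} for $\eps/2$, and let $\gamma=\eps/(6C)$. By a theorem of R\"odl and Duke \cite{rd}, there is an $h_0$ such that every graph $R$ which cannot be made $r$-colourable by deleting $\gamma|R|^2$ edges has a non-$r$-colourable subgraph on at most $h_0$ vertices. Let $h=(h_0+r)(1+\lceil3/\gamma\rceil)$, and let $H$ be the categorical product of all the connected graphs on at most $h$ vertices that contain $K_r$ and are not $r$-colourable.

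Duffus, Sands and Woodrow \cite{dsw} proved that if two connected graphs contain $K_r$ and are not $r$-colourable, then their product is not $r$-colourable. That product also contains $K_r$, and it is connected because its factors are connected and not bipartite. By induction, $\chi(H)\ge r+1$. Since $H$ maps homomorphically to each of its factors, one of which is $K_{r+1}$, we have equality.

Let $G$ be $H$-free, with no minor in $\F$ and $d(G)\ge\eps s$. Take $G'$ from Lemma~\ref{small}, with $n\le Cs$ vertices, and apply (F6) to obtain a graph $R$ on $m$ vertices. Repeatedly delete vertices of $R$ that have degree less than $\gamma m$, losing at most $\gamma m^2$ edges. Each remaining component $R_1$ has diameter at most $3/\gamma$. If $R_1$ contained both $K_r$ and a non-$r$-colourable subgraph on at most $h_0$ vertices, then we could join these up by shortest paths to obtain a factor of $H$, contradicting $H\not\to R$. So $R_1$ is either $K_r$-free or can be made $r$-colourable by deleting $\gamma|R_1|^2$ edges.

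Hence we can delete at most $3\gamma n^2$ edges from $G'$ so that each component is $K_r$-free or $r$-colourable. Some component then has density at least $d(G')-3\gamma n\ge d(G)-\eps s$, and the lemma follows.
\done

\noindent\textbf{Proof of Theorem~\ref{fail}}
Let $T_0$ be the template with support $W$ and probability $p_0$ on every edge, in which $\mu$ is $\kappa$ times the weight function. We choose $\kappa$ so that $\ip\mu\mu=L_0\kappa^2ND=1/(2r^2)$. Then
\[
d_0:=d(T_0)=\frac{p_0\kappa D}2=\alpha\sqrt{\frac DN\ip\mu\mu}.
\]
Let $\eta>0$ be small in terms of $r$, and let $\delta<\eta^2d_0^2/3$ be the reciprocal of an integer.

For each choice of $\theta=(\theta_{ab})_{1\le a<b\le r}$ with entries in $\{\delta,2\delta,\dots,1\}$, fix a connected $r$-partite graph $F_\theta$ on $t$ vertices, with parts $U_1,\dots,U_r$ as equal as possible, in which each pair $(U_a,U_b)$ is $\theta_{ab}$-uniform. By Chernoff's inequality, a random graph with edge probabilities $t^{\theta_{ab}-1}$ has these properties with probability $1-o(1)$. Let $t'=\lceil(1+\eta)t\sqrt{\ip\mu\mu}\,\rceil$, and let $\F$ consist of $K_{t'}$ and all those $F_\theta$ that do not fit $T_0$.

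By Lemma~\ref{uniform}, $K_{t'}$ does not fit $T_0$ either. Theorem~\ref{general}(a) therefore gives
\begin{equation} \label{lower}
\pi(\F,K_{r+1})\ge(d_0-o(1))s .
\end{equation}
In the two claims below, $c'$ denotes a positive constant that depends only on $r$.

\begin{Claim} \label{kr}
$\pi(\F,K_r)\le(d_0-c')s$.
\end{Claim}
\Proof
Let $T$ be a template with vector $\mu'$ and $K_r$-free support, and suppose that $K_{t'}$ does not fit it. Taking $x_v=t\mu'/t'$ shows that $\ip{\mu'}{\mu'}<(t'/t)^2$, where the form is that of $T$. By Lemma~\ref{ms}, we have $d(T)\le\alpha\sqrt{1-\frac1{r-1}}\,t'/t$. Since $1-\frac1{r-1}<D/N$ and $\eta$ is small, the claim follows from Theorem~\ref{general}(b).
\textbf{End of Proof of Claim~\ref{kr}}

\begin{Claim} \label{colourable}
$\pi_r(\F)\le(d_0-c')s$.
\end{Claim}
\Proof
By Theorem~\ref{general}(b), it is enough to bound $d(T)$ for a bounded template $T$ with at most $r$ parts which no member of $\F$ fits. Let its data be $\mu'$, $p'_{ab}$ and $L'_{ab}$, padded with zeros if there are fewer than $r$ parts. We may assume that $d(T)\ge d_0/2$, so that $\ip{\mu'}{\mu'}\ge d_0^2$ in $T$.

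Let $e_{ab}=r^2\mu_a'\mu_b'L'_{ab}$, and let $\theta_{ab}$ be the least positive multiple of $\delta$ that is at least $\min\{1,(1-\eta)^2e_{ab}\}$. For $v\in U_a$, put
\[
x_v=\frac{(1-\eta)t}{|U_a|}\mu'_{\{a\}}+\eta\mu' .
\]
These vectors sum to $t\mu'$. For $u\in U_a$ and $v\in U_b$, we have
\[
\ip{x_u}{x_v}\ge(1-\eta)^2e_{ab}+\eta^2d_0^2-o(1)\ge\theta_{ab}+\delta ,
\]
and there are at most $t^{1+\theta_{ab}}$ edges between $U_a$ and $U_b$. Hence $F_\theta$ fits $T$. It follows that $F_\theta\notin\F$, and so $F_\theta$ also fits $T_0$, say by means of vectors $y_v$.

The functions $y(U_a)/(\kappa t)$ sum to at most the weight function of $W$, so they can be increased to form a division. By Lemma~\ref{uniform}, this division satisfies
\[
r^2L_0\kappa^2E_{ab}\ge\theta_{ab}-2\delta .
\]
The left-hand side is at most $\frac12$, so $\theta_{ab}<1$ and therefore $\theta_{ab}\ge(1-\eta)^2e_{ab}$.

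Now put $\nu_a=\mu'_a/\kappa$ and $z_{ab}=p'_{ab}/p_0$, so that $e_{ab}=r^2L_0\kappa^2\nu_a\nu_b\phi(z_{ab})$. Since $r^2L_0\kappa^2=1/(2ND)$ and $E_{ab}\le ND$, we obtain
\[
\nu_a\nu_b\phi(z_{ab})\le\frac{E_{ab}+4ND\delta}{(1-\eta)^2}\le E_{ab}+c_3 ,
\]
provided that $\eta$ is small enough. Lemma~\ref{gap} then gives $d(T)=p_0\kappa D'/2\le(1-c_3/D)d_0$.
\textbf{End of Proof of Claim~\ref{colourable}}

\medskip
Finally, let $H$ be given by Lemma~\ref{product} with $\eps=c'/2$. By the two claims, $\pi(\F,H)\le(d_0-c'/2)s$. Together with (\ref{lower}), this proves the theorem with $c=c'/3$.
\done

\section{Concluding remarks} \label{concluding}

We have reduced the extremal problem for a forbidden subgraph $H$ and large excluded minors to a problem about bounded templates (in Sections~\ref{templates} and~\ref{upper}), and we have found that the chromatic number always determines the leading term when $\chi(H)\le3$ (in Section~\ref{secthree}), but need not do so otherwise (in Section~\ref{secfail}). One invariance does survive in general. Since $H$ enters Theorem~\ref{general} only through the condition $H\not\to R(T)$, replacing $H$ by a homomorphically equivalent graph, such as a blow-up of itself, changes $\pi(\F,H)$ by only $o(s)$.

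Our counterexamples exclude several minors at once, and we do not know whether one would be enough. It remains possible that $\pi(\{F\},H)=\pi_{\chi(H)-1}(\{F\})+o(s)$ for every $H$ and every connected graph $F$ on $t$ vertices.

The error term $o(s)$ hides the answer when the excluded minors are sparse. It would be natural to ask whether $\pi(\{F\},H)=(1+o(1))\pi_2(\{F\})$ for all large connected graphs $F$ when $\chi(H)=3$.

For planar graphs, where no such asymptotics are available, Dowden's problem of characterising the graphs with extremal number $3n-6$ is left open by our methods.

\end{document}
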